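\documentclass[twocolumn,amsmath,amssymb,eqsecnum]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\pair}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Continuous passage from an exciton gas to an electron-hole plasma in a disordered quantum wire with unscreened Coulomb interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a quantum wire in thermal quasi-equilibrium passes from the dilute exciton gas to the dense electron-hole plasma without a first-order transition, at every temperature $T>0$. The model retains the unscreened $1/|x|$ tail of the Coulomb interaction, arbitrary effective masses, spin, any finite number of subbands and a random potential, and it is treated without approximation. We show that the many-body state of a finite portion of the wire converges as the wire becomes long. In trace norm, it changes by at most a constant times $[T\ln(1/|\Delta n|)]^{-1/2}$ when the pair density changes by a small amount $\Delta n$. We also show that the grand potential is continuously differentiable and that distant parts of the wire decouple. Gas-liquid coexistence, a jump of the exciton fraction and long-range order are therefore excluded.
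\end{abstract}

\maketitle

\section{Introduction}

The way in which excitons give place to an electron-hole plasma (EHP) in a quantum wire (QWR) bears on the origin of gain in one-dimensional (1D) lasers. Three scenarios are usually distinguished for this Mott transition: a crossover, a gas-liquid transition with phase coexistence, and a jump of the exciton fraction at a given density \cite{Asano2014}. Which of them takes place in a wire? Does the answer change at low temperature, for heavy holes, or with disorder?

Theory has not settled these questions. Early many-body calculations estimated the density at which the exciton unbinds \cite{Rossi,DasSarma}. Asano and Ogawa \cite{AsanoOgawa} found by bosonization that the ground state tends towards a biexciton crystal. The self-consistent $T$-matrix theory of Yoshioka and Asano \cite{Yoshioka} covers the whole density range. It gives a crossover at high temperature and a first-order transition at low temperature. One may object that domain walls destroy phase coexistence in one dimension, as argued by Landau \cite{Landau,Thouless,Simon}. However, this argument needs a bound on the cost of a wall, and the rigorous theorems for quantum systems rely on a rapid decay of the interaction \cite{Sukhov,Araki}. The most recent one, by Scandi and Alhambra \cite{Scandi}, proves analyticity for spin chains with couplings $|x|^{-\alpha}$, $\alpha>2$. Kerimov \cite{Kerimov} reached slower, though still summable, repulsions in a classical lattice gas. The interaction in a QWR has $\alpha=1$ and is not summable. The restriction matters, since long-range forces can order a 1D system at $T>0$ \cite{Dyson,Jansen}.

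On the experimental side, Guillet et al.\ \cite{Guillet} observed a gradual evolution in a single V-shaped wire at a sample temperature of 11~K. Free carriers appear for $na_X>0.1$ and the EHP becomes degenerate at $na_X\approx0.8$, where $n$ is the pair density and $a_X$ the exciton radius. Yoshita et al.\ \cite{Yoshita} also reported a crossover, in T-shaped wires. In contrast, Al\'en et al.\ \cite{Alen} interpreted the spectra of InAs/InP wires as the condensation of an electron-hole liquid below a critical temperature of about 35~K.

We show here that the gradual character found in Ref.~\cite{Guillet} is an exact property of Coulomb wires, at every density and every positive temperature. The main step is to prove that cutting the wire costs a bounded free energy in spite of the Coulomb tail. This cost is then compared with the entropy of the position of a domain wall, which yields a bound on how fast the many-body state can change. To our knowledge, no such result was available for a quantum two-component system with a $1/|x|$ interaction.

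\section{Disorder and Coulomb interaction in a model QWR}

The carriers are fermions on an interval of length $\Lambda\ge1$ with Dirichlet boundary conditions. An internal index with finitely many values labels the band, the subband and the spin. Each value has a mass $m>0$ and a charge $q=\pm1$, and both signs occur. The Hamiltonian is
\begin{align}
H={}&\sum_i\Big[-\frac{\hbar^2}{2m_i}\partial_i^2+\phi(x_i)\Big]\nonumber\\
&+\sum_{i<j}\big[\kappa\,q_iq_jV(x_i-x_j)+U_{ij}(x_i-x_j)\big].
\label{H}
\end{align}
Here $\kappa=e^2/\epsilon>0$, $V(x)=1/|x|$ for $|x|\ge1$, and $V(x)=2-|x|$ for $|x|\le1$. The Hermitian matrix $U(x)$ acts on the internal indices of two carriers. It is symmetric under their exchange, conserves the numbers $N_e$ of electrons and $N_h$ of holes, and satisfies
\begin{equation}
\|U(x)\|\le c\,(1+|x|)^{-\gamma},\qquad\gamma>2 .
\end{equation}
Its sign and strength are arbitrary, so the form of $V$ at short distance is only a convention. The three-dimensional Coulomb interaction, projected on finitely many bound subbands, is of this type with $\gamma=3$. Indeed, $(x^2+r_\perp^2)^{-1/2}$ differs from $1/|x|$ by at most $r_\perp^2/2|x|^3$.

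The Hermitian matrix $\phi(x)$ commutes with $q$ and contains the band edges and the potential due to interface roughness. It is a uniformly bounded, stationary random field with a finite range of dependence. We choose the unit of length so that its restrictions to two sets at distance at least 1 are independent. The clean wire is a special case. We denote the disorder average by $\E$ and set $k_B=1$.

Light creates carriers in pairs, so the quasi-equilibrium state $\rho_\Lambda$ is the Gibbs state of $H-\mu N/2$ in the sector $N_e=N_h$. Here $N=N_e+N_h$ and $\mu$ is the chemical potential of a pair. For any state $\sigma$, which may depend on $\phi$, let
\begin{equation}
F(\sigma)=\E\big[\Tr\sigma(H-\mu N/2)-TS(\sigma)\big],
\end{equation}
with $S$ the von Neumann entropy. The grand potential $\Omega_\Lambda=F(\rho_\Lambda)$ is the minimum of $F$ in the neutral sector. Brackets $\langle\cdot\rangle$ denote the average over $\rho_\Lambda$ and the disorder. We fix arbitrary bounds $T_0$ and $\mu_0$, and consider $0<T\le T_0$, $|\mu|\le\mu_0$. Positive constants $c$ and $C$ may change from line to line, but depend only on $T_0$, $\mu_0$ and the model.

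A local probe sees a window $A$, which is a finite union of bounded intervals, at an arbitrary position along the wire. Let $\rho^y$ be the Gibbs state of the wire $[y,y+\Lambda]$, with vacuum outside, and let $M=\Lambda+\sqrt\Lambda$. For $A\subset[0,\sqrt\Lambda]$ we define the state of the window as
\begin{equation}
\omega_A^\Lambda=\E\Big[\frac1M\int_{-\Lambda}^{\sqrt\Lambda}\!dy\;\rho^y|_A\;\Big|\;\phi\text{ on }A\Big].
\label{window}
\end{equation}
The integral includes every position at which the wire meets $A$. By stationarity, translating $A$ therefore only translates $\omega_A^\Lambda$. States are compared in the norm $\|\sigma\|=\E\,\Tr|\sigma|$. This norm does not increase under restriction to a smaller window or under a conditional average over the disorder.

It is convenient to divide all extensive quantities by $M$, since $M/\Lambda\to1$. We write $n_\Lambda=\langle N\rangle/2M$, $s_\Lambda=\E S(\rho_\Lambda)/M$ and $e_\Lambda=\langle H-\mu N/2\rangle/M$. If $Q(y,y')$ is the charge between $y$ and $y'$, the charge fluctuations are described by
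\begin{align}
v(\ell)&=\frac1M\int_{-\infty}^\infty dy\,\langle Q(y,y+\ell)^2\rangle,\nonumber\\
Y(r)&=\int_r^\infty \frac{v(\ell)}{\ell^3}\,d\ell .
\end{align}
For an even function $G$, let $\pair{G}=M^{-1}\langle\sum_{i<j}q_iq_jG(x_i-x_j)\rangle$. The triangle function $\Delta_\ell(x)=\max(\ell-|x|,0)$ is the overlap of two intervals of length $\ell$, so that
\begin{equation}
\pair{\Delta_\ell}=\tfrac12v(\ell)-n_\Lambda\ell .
\label{triangle}
\end{equation}
Our potential has the decomposition $V=2\int_1^\infty\Delta_\ell\,\ell^{-3}d\ell$, of the type studied in Ref.~\cite{HS}. Hence $\pair{V}=Y(1)-2n_\Lambda$.

The Pauli principle limits the local density, as in Ref.~\cite{DL}. Cover the wire by unit cells containing $N_l$ carriers. Neumann conditions between the cells lower the kinetic energy $K$, and filling the lowest levels of each cell gives
\begin{equation}
K\ge c\sum_lN_l^3-CN .
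\label{pauli}
\end{equation}
For any matrix-valued pair potential $B$, the inequality $2N_lN_{l+k}\le N_l^2+N_{l+k}^2$ gives
\begin{equation}
\pm\sum_{i<j}B_{ij}\le\Big(\sum_{k\in\mathbb Z}\sup_{|x-k|\le1}\|B(x)\|\Big)\sum_lN_l^2 .
\label{pairbound}
\end{equation}
The cubic term thus dominates $U$ and all terms linear in $N$, and
\[
Me_\Lambda\ge\tfrac12\langle K\rangle+c\sum_l\langle N_l^3\rangle+\kappa MY(1)-C\Lambda .
\]
Moreover, every state satisfies
\begin{equation}
S(\sigma)\le b\,\Tr\sigma K+\ln\Tr e^{-bK},\qquad b>0,
\label{entropy}
\end{equation}
and the last term is at most proportional to the length. Take $b=1/4T_0$, and note that $\Omega_\Lambda\le0$ because the vacuum is a trial state. We obtain
\begin{equation}
\frac{|\Omega_\Lambda|}M,\ \frac{\langle K\rangle}M,\ \frac1M\sum_l\langle N_l^3\rangle,\ Y(1),\ s_\Lambda,\ n_\Lambda\ \le\ C
\label{apriori}
\end{equation}
for every position of the grid. We denote by $\nu_0$ the resulting upper bound on $2n_\Lambda$.

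\section{Many-body effects in an infinite QWR}

The following four statements hold for every $T>0$ and every $\mu$.

(i) The limits $f=\lim\Omega_\Lambda/\Lambda$ and $n=\lim n_\Lambda$ exist as $\Lambda\to\infty$. For each window, $\omega_A^\Lambda$ converges in norm to a state $\omega_A$.

(ii) Let primes refer to a second point $(T',\mu')$, and let
\begin{equation}
\delta=|\mu-\mu'|\,|n-n'|+|T-T'| .
\end{equation}
If $A$ is an interval of length $\ell$ and $(\ell+3)\delta\le1/2$, then
\begin{equation}
\|\omega_A-\omega'_A\|^2\le\frac{C}{T\,\ln\big[1/(\ell+3)\delta\big]} .
\label{main}
\end{equation}
The right-hand side is understood as zero for $\delta=0$.

(iii) For two intervals $A$ and $B$ separated by a gap $z$,
\begin{equation}
\|\omega_{A\cup B}-\omega_A\otimes\omega_B\|\to0\quad\text{as }z\to\infty,
\label{mixing}
\end{equation}
uniformly in the lengths of $A$ and $B$.

(iv) The function $f(T,\mu)$ is continuously differentiable.

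Since $\mu$ and $n$ are bounded in the range considered, Eq.~(\ref{main}) makes the state a continuous function of $(T,\mu)$ and also of $(T,n)$. To prove these statements, we first assemble long wires from short segments, then cut segments out of a long wire, and finally insert a domain wall. Until the limit is shown to exist, $f$ stands for $\limsup\Omega_\Lambda/\Lambda$.

We call a \emph{segment} a state on an interval with the following properties. It depends only on the disorder in that interval, commutes with $N_e$ and $N_h$, and has finite mean kinetic energy. After the disorder average, its charge density vanishes at each point and its carrier density is at most $\nu_0$.

Place several segments side by side with gaps of length 1, in a product state. Their disorders are independent, so the average interaction between two of them factorizes into averaged densities. The contribution of $V$ vanishes by neutrality. The contribution of $U$ is at most $\nu_0^2\int_{x<0<y}\|U(y-x)\|\,dx\,dy\le C$ per gap. The entropy is additive, and therefore
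\begin{equation}
F(\sigma_1\otimes\dots\otimes\sigma_k)\le\sum_jF(\sigma_j)+C(k-1).
\label{glue}
\end{equation}
The use of neutral pieces follows Lieb and Lebowitz \cite{LL}. We deduce from (\ref{glue}) that any segment $\sigma$ of length $L$ satisfies
\begin{equation}
F(\sigma)\ge Lf-C .
\label{lower}
\end{equation}

To see this, fill a long wire with $k$ translated copies of $\sigma$, leaving an empty reserve of length between $\Lambda^{3/4}$ and $\Lambda^{3/4}+L+1$. The charges of the copies are independent and centered, and have a finite third moment by (\ref{pauli}). The Marcinkiewicz-Zygmund inequality then gives $O(\Lambda^{3/2})$ for the mean of $|Q|^3$, where $Q$ is the total charge.

In each sector $Q\ne0$, divide the reserve into $|Q|$ equal parts and put one carrier of the opposite sign in the lowest mode of each part. The resulting state is strictly neutral, and its entropy is unchanged. The added kinetic energy is at most $C|Q|^3\Lambda^{-3/2}$, and the added one-body potential energy is at most $C|Q|$. Let $W_1$ and $W_2$ be the sums of $N_l^2$ over the copies and over the reserve. The mean of $W_1$ is $O(\Lambda)$. Since $W_2\le|Q|(2+|Q|\Lambda^{-3/4})$, the mean of $W_2$ is $O(\Lambda^{1/2})$. The full pair potential is bounded by $C/(1+|x|)$, so the added interaction is at most $C(W_2+\sqrt{W_1W_2})\ln\Lambda$. Its mean is $O(\Lambda^{3/4}\ln\Lambda)$.

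The variational principle now gives $\Omega_\Lambda\le k[F(\sigma)+C]+o(\Lambda)$. As $k/\Lambda\to1/(L+1)$ and $|f|\le C$, Eq.~(\ref{lower}) follows.

We next cut segments out of the equilibrium state. A sharp cut would cost an infinite kinetic energy, so we use localization in Fock space \cite{HLS}. For a function $0\le\chi\le1$, this is a trace-preserving, completely positive map $\rho\mapsto\rho_\chi$. It replaces each $p$-particle density matrix $\Gamma^{(p)}$ by $\chi^{\otimes p}\Gamma^{(p)}\chi^{\otimes p}$. For states commuting with $N$, it satisfies
\begin{equation}
S(\rho)\le\sum_jS(\rho_{\chi_j})\quad\text{if}\quad\sum_j\chi_j^2=1 .
\label{subadd}
\end{equation}
This is ordinary subadditivity, applied after the isometry $\psi\mapsto\oplus_j\chi_j\psi$ of the one-particle space.

For $1\le r\le\sqrt\Lambda-1$, let $\chi_r$ equal $\sin(\pi x/2)$ on $[0,1]$, 1 on $[1,r]$, $\cos[\pi(x-r)/2]$ on $[r,r+1]$, and 0 elsewhere. We define
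\begin{equation}
\sigma_r=\big(\omega^\Lambda_{[0,r+1]}\big)_{\chi_r}.
\end{equation}
As in the sliding method of Ref.~\cite{GS}, this state is averaged over the position of the cuts. Its mean electron and hole densities both equal $n_\Lambda\chi_r^2(x)$, so it is a segment of length $r+1$. On any window inside $[1,r]$, it reproduces the state (\ref{window}) after the conditional average over the disorder.

The translates of $\chi_r^2$ by multiples of $r$ sum to 1. Concavity of the entropy, stationarity and Eq.~(\ref{subadd}) give
\begin{align}
\E S(\sigma_r)&\ge\frac1M\int_0^r\!dy\sum_{j\in\mathbb Z}\E S\big((\rho_\Lambda)_{\chi_r(\cdot+y+jr)}\big)\nonumber\\
&\ge r s_\Lambda .
\label{Scut}
\end{align}

The energy of $\sigma_r$ can be computed up to a bounded error. Since $\int\chi_r^2=r$, each one-body potential term equals $r$ times its value per unit length in the wire. The same holds for the kinetic energy, with a correction bounded by $Cn_\Lambda\int\chi_r'^2\le C$. Each pair potential is multiplied by
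\begin{align}
a_r(x)&=\int\chi_r^2(y)\chi_r^2(y+x)\,dy\nonumber\\
&=r-\min(|x|,r)+b_r(x).
\end{align}
The function $\chi_r^2$ is the indicator of $[0,r]$ convolved with $(\pi/2)\sin\pi x$ on $[0,1]$. Consequently $a_r$ is $\Delta_r$ convolved with an even probability density on $[-1,1]$. It follows that $|b_r|\le1$, and that $b_r$ vanishes unless $x$ lies within distance 1 of $0$ or $\pm r$.

By (\ref{pairbound}) and (\ref{apriori}), the potentials $(a_r-r)U$ and $b_rV$ contribute $O(1)$, uniformly in $r$. The condition $\gamma>2$ is used for the first of them. The remaining potential $\min(|x|,r)V(x)$ differs only on $[-1,1]$, and by at most 1, from
\begin{equation}
\min\Big(1,\frac r{|x|}\Big)=2r\int_r^\infty\frac{\Delta_\ell(x)}{\ell^3}\,d\ell-\frac{\Delta_r(x)}r .
\end{equation}
By (\ref{triangle}), its average is
\[
rY(r)-\frac{v(r)}{2r}-n_\Lambda=\frac12\frac{d}{dr}(r^2Y)-n_\Lambda .
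\]
We arrive at
\begin{equation}
\E\,\Tr\sigma_r\Big(H-\frac{\mu N}2\Big)=re_\Lambda-\frac\kappa2\frac{d}{dr}(r^2Y)+O(1).
\label{Ecut}
\end{equation}

The Coulomb tail enters the cost of the cuts only through this derivative. Large charge fluctuations would make it large and positive, and the wire could then lower its free energy by breaking into independent pieces. Equation~(\ref{lower}) forbids this. Let $\varepsilon_\Lambda=\max(\Omega_\Lambda/M-f,0)$, which tends to zero by the definition of $f$. Combining (\ref{lower}), (\ref{Scut}) and (\ref{Ecut}), we find
\begin{equation}
\frac\kappa2\frac{d}{dr}(r^2Y)\le C+\varepsilon_\Lambda r .
\end{equation}
Integration from $r=1$, where $Y(1)\le C$, gives $r^2Y(r)\le C(r+\varepsilon_\Lambda r^2)$. An interval of length $r$ is the difference of intervals of lengths $r+\ell$ and $\ell$, so $v(r)\le2v(r+\ell)+2v(\ell)$. Averaging over $\ell\in[r,2r]$ yields
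\begin{equation}
v(r)\le\frac2r\int_r^{3r}\!v(\ell)\,d\ell\le54\,r^2Y(r)\le C(r+\varepsilon_\Lambda r^2).
\label{fluct}
\end{equation}
In a long wire, the charge variance thus grows at most linearly with the length, whatever the degree of ionization.

We now insert $-d(r^2Y)/dr\le v(r)/r$ in (\ref{Ecut}). From here on, $o(1)$ denotes a term that vanishes for long wires when the segment lengths are fixed. We get
\begin{equation}
F(\sigma_r)\le\frac{r\Omega_\Lambda}M-T\big[\E S(\sigma_r)-rs_\Lambda\big]+C+o(1).
\label{upper}
\end{equation}
The bracket is nonnegative by (\ref{Scut}). Comparison with (\ref{lower}) gives $f\le\liminf\Omega_\Lambda/\Lambda+C/r$ for every $r$, so $\Omega_\Lambda/\Lambda$ converges. The same comparison gives
\begin{align}
F(\sigma_r)&\le rf+C+o(1),\label{cost}\\
0\le\E S(\sigma_r)-rs_\Lambda&\le C/T+o(1).\label{Sbound}
\end{align}
The cost of a cut is therefore bounded. Equation~(\ref{Sbound}) is a Coulomb counterpart of the thermal area law of Wolf et al.\ \cite{Wolf}.

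Consider now segments $\sigma'_r$ cut from a second wire, with parameters $(T',\mu',\Lambda')$. We evaluate them with the unprimed functional:
\[
F(\sigma_r')=F'(\sigma_r')+(\mu'-\mu)rn'_{\Lambda'}+(T'-T)\E S(\sigma'_r).
\]
Their entropy is at most $Cr$ by (\ref{entropy}). Using $\rho_\Lambda$ as a trial state at $(T',\mu')$ gives
\[
f'\le f-(\mu'-\mu)n_\Lambda+C|T-T'|+o(1).
\]
With (\ref{cost}) at the primed point, we obtain
\begin{equation}
F(\sigma'_r)\le rf+C(1+r\delta_*)+o(1),
\label{cost2}
\end{equation}
where $\delta_*=|\mu-\mu'||n_\Lambda-n'_{\Lambda'}|+|T-T'|$.

A domain wall at $x\in[1,L-1]$ is the state $\tau_x=\sigma_x\otimes\sigma'_{L-x}$, with the first factor on $[0,x+1]$ and the second on $[x+2,L+3]$. It reproduces $\omega^\Lambda$ inside $[1,x]$ and $\omega'^{\Lambda'}$ inside $[x+3,L+2]$. Let $\bar\tau$ be the uniform mixture of these states over the $2^m$ positions
\begin{equation}
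x=x_0+\sum_{k=1}^m\beta_kh_k,\qquad\beta_k\in\{0,1\},
\end{equation}
where the steps $h_k$ will be chosen below. The state $\bar\tau$ is itself a segment, so it obeys (\ref{lower}). Each $\tau_x$ is bounded above through (\ref{glue}), (\ref{cost}) and (\ref{cost2}). Since the energy is linear in the state, the entropy of mixing satisfies
\begin{equation}
T\,\E\Big[S(\bar\tau)-2^{-m}\sum_xS(\tau_x)\Big]\le C(1+L\delta_*)+o(1).
\label{mixentropy}
\end{equation}

The bracket is the Holevo information on the position of the wall. To bound it from below, we form the mixture one bit at a time. Step $k$ mixes two states $\tau^0$ and $\tau^1$, with $\beta_k=0$ and $\beta_k=1$. In both, the lower bits have already been averaged and the higher bits have the same fixed values. The entropy gained is the mean of the relative entropies of $\tau^0$ and $\tau^1$ with respect to $(\tau^0+\tau^1)/2$. Pinsker's inequality \cite{OP}, $S(\rho\|\sigma)\ge\frac12(\Tr|\rho-\sigma|)^2$, together with Jensen's inequality, shows that its disorder average is at least $\|\tau^0-\tau^1\|^2/8$. If $\|\tau^0-\tau^1\|\ge d_k$ for all values of the higher bits, summing the gains gives
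\begin{equation}
T\sum_{k=1}^md_k^2\le C(1+L\delta_*)+o(1).
\label{wall}
\end{equation}
This is the form of Landau's argument that we need.

Take first $x_0=\ell+3$, $h_k=2^{k-1}(\ell+3)$ and $L=2^m(\ell+3)+1$. At step $k$, let $x_*$ be the smallest position with $\beta_k=1$. All positions with $\beta_k=0$ are at most $x_*-\ell-3$. The window $[x_*-\ell,x_*]$ is therefore in the unprimed state for $\tau^1$ and in the primed state for $\tau^0$. We can take $d_k=\|\omega_A^\Lambda-\omega_A'^{\Lambda'}\|$ for every $k$, where $A$ is an interval of length $\ell$. Hence
\begin{equation}
\|\omega_A^\Lambda-\omega_A'^{\Lambda'}\|^2\le\frac{C\,[1+2^m(\ell+3)\delta_*]}{Tm}+o(1).
\label{dyadic}
\end{equation}
If the two wires differ only in length, then $\delta_*=0$ and $m$ is arbitrary. The states $\omega_A^\Lambda$ thus satisfy the Cauchy criterion and converge. Convergence for a general window follows by restriction.

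Convergence extends to unbounded observables. Let $O$ be an operator of the window that commutes with its carrier number $N_A$ and has norm at most $1+k^2$ in the sector $N_A=k$. It may depend on the disorder in $A$. By (\ref{apriori}), the third moment of $N_A$ is bounded uniformly in $\Lambda$, and by Fatou's lemma also in the limit. Sectors with $k>k_0$ then contribute $O(1/k_0)$ to the mean of $O$. For any two of our window states, the choice $k_0=\|\omega_A-\omega_A'\|^{-1/3}$ gives
\begin{equation}
|\E\,\Tr(\omega_A-\omega'_A)O|\le C_A\|\omega_A-\omega'_A\|^{1/3},
\label{obs}
\end{equation}
where $C_A$ also depends on the window. Taking $O=N_A$ shows that $n_\Lambda$ converges, which completes (i). It follows that $\delta_*\to\delta$. Choosing $m=\lfloor\log_2[1/(\ell+3)\delta]\rfloor$ in (\ref{dyadic}), or $m\to\infty$ if $\delta=0$, proves (ii).

A different choice of steps proves (iii). Suppose that the norm in (\ref{mixing}) exceeds some $\eta>0$ for pairs of intervals with arbitrarily large gaps. Select $m$ such pairs $(A_k,B_k)$ in succession, with $A_k$ on the left. Choose their gaps so that $z_k\ge3+\sum_{i<k}h_i$, and set $h_k=z_k+|B_k|$. Take $x_0=1+\max_k|A_k|$, $L=x_0+\sum_kh_k+1$, and the same parameters for both wires.

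At step $k$, translate the pair so that $A_k$ ends at the smallest position with $\beta_k=0$. For $\beta_k=0$, the wall lies between the two intervals. The two segments have independent disorder, so the state of $A_k\cup B_k$ is $\omega_{A_k}^\Lambda\otimes\omega_{B_k}^\Lambda$. For $\beta_k=1$, both intervals lie in the first segment, and their state is $\omega_{A_k\cup B_k}^\Lambda$. Thus $d_k\ge\eta-o(1)$, and (\ref{wall}) gives $Tm\eta^2\le C$ for every $m$, which is impossible.

For (iv), we already know from (\ref{main}) and (\ref{obs}) that $n$ is continuous, and it remains to treat the entropy. Localization does not increase the norm. At fixed $r$, the state $\sigma_r$ therefore converges as $\Lambda\to\infty$, and its limit is continuous in $(T,\mu)$. Its mean kinetic energy is at most $Cr$.

We use Winter's continuity bound \cite{Winter}, combined with (\ref{entropy}). For two states with kinetic energies at most $E$ and $t=\frac12\Tr|\sigma-\sigma'|$, it reads
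\[
|S(\sigma)-S(\sigma')|\le2bE+2t\ln\Tr e^{-bK}+H_2(t)
\]
for every $b>0$, where $H_2$ is the binary entropy. We average over the disorder, let $\E t\to0$, and then let $b\to0$. This shows that $\E S(\sigma_r)$ converges to a continuous function of $(T,\mu)$. By (\ref{Sbound}), $s_\Lambda$ lies within $C/Tr+o(1)$ of $\E S(\sigma_r)/r$. As $r$ is arbitrary, $s_\Lambda$ converges to a continuous function $s$. The derivatives of $\Omega_\Lambda/M$ are $-n_\Lambda$ and $-s_\Lambda$, so dominated convergence gives $\partial_\mu f=-n$ and $\partial_Tf=-s$. This proves (iv).

We can now return to the three scenarios of the introduction. The concave function $f$ is bounded as $\mu\to-\infty$. It decreases faster than linearly as $\mu\to+\infty$, because segments of arbitrarily high density can be used as trial states. The continuous function $n(\mu)$ therefore takes every positive value. There is no interval of densities in which two phases coexist, and by (iv) there is no latent heat.

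Nor can the exciton fraction jump at a given density. Choose any orbital of compact support for the relative motion of an electron and a hole. The number of pairs in this orbital with center of mass in $[0,1]$ is an observable of the type covered by (\ref{obs}). It is thus a continuous function of $n$, as are the subband populations and the probability of finding a biexciton in a window. Finally, (iii) excludes long-range order of both the exciton condensate and the biexciton crystal at $T>0$.

The same conclusion holds for the intensity and the mean energy of the luminescence. Let $P$ describe recombination into a local optical mode. We take it to be a finite sum of products of an electron and a hole annihilation operator, with smooth orbitals of compact support. The zeroth and first moments of the emission spectrum are $\langle P^\dagger P\rangle$ and $\langle P^\dagger[P,H]\rangle$, averaged over the position of the mode inside the wire. The operator $P^\dagger P$ is a bounded window observable. In $[P,H]$, the $1/z$ potentials exerted on the two carriers by a third one at distance $z$ cancel, leaving a term of norm $O(z^{-2})$. Carriers beyond a distance $R$ then contribute $O(1/R)$ to the first moment, uniformly in $T$, $\mu$ and $\Lambda$. The remainder is covered by (\ref{obs}). The centroid of the emission therefore varies continuously with the density wherever the intensity is nonzero.

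These results agree with the gradual evolution observed in Refs.~\cite{Guillet,Yoshita}. They also show that a first-order transition such as that of Ref.~\cite{Yoshioka} cannot belong to the exact solution of (\ref{H}), and that a long neutral wire has no gas-liquid coexistence curve. The wires of Ref.~\cite{Alen} are short and doped, so their spectra are not contradicted, although the critical temperature inferred there cannot be that of a long neutral wire in equilibrium. A steep crossover remains possible. According to (\ref{main}), a change of size $D$ in the state of a window requires only a $\delta$ of order $\exp(-C/TD^2)/(\ell+3)$. An activated dependence on temperature is also found for the width of the magnetization step of an Ising chain.

\section{Conclusion}

We have proved that the local many-body state of a neutral QWR depends continuously on the pair density and on the temperature for all $T>0$, with the modulus of continuity (\ref{main}). The result holds for arbitrary masses and coupling strength, with or without disorder, and with the Coulomb tail left unscreened. It rests on the charge fluctuation bound (\ref{fluct}), which keeps the cost of a domain wall finite. In the dilute, intermediate and dense regimes alike, there is no phase coexistence, no jump in the exciton fraction or in the mean emission energy, and no long-range order.

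Several questions are left open. We have not evaluated the constants or located the crossover, so the thresholds $na_X\approx0.1$ and $0.8$ remain experimental values. We have not proved analyticity, which is known for rapidly decaying lattice interactions \cite{Scandi}, or that the compressibility is finite and nonzero. Singularities of higher order are therefore not excluded. The argument also leaves aside the full line shape, states far from quasi-equilibrium, and the ground state, where the entropy of a wall plays no role.

\end{document}
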